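\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{parag}[thm]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
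\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator*{\colim}{colim}

\title{Lax filtered colimits are built from telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A30, 18D20, 18N10, 18N65}

\begin{document}

\begin{abstract}
We prove that a weighted colimit of categories commutes with finite lax limits if and only if it is a filtered colimit of colimits over one explicit $2$-category, the dyadic telescope. We also prove that the limits commuting with filtered colimits and telescopes are exactly the retracts of finite lax limits, and that every weighted colimit is a filtered colimit of telescopes of finite lax colimits. The results hold for bicategories and for $(\infty,n)$-categories with $2\le n\le\omega$. As applications, we identify the flat weights in all these dimensions, and we characterize filtered and lax filtered marked $(\infty,2)$-categories by a weak form of bifinality.
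\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Filtered colimits are the colimits of sets that commute with finite limits, and every colimit is a filtered colimit of finite ones. Flat functors, ind-objects, accessible categories and the points of a topos all rest on these two facts. Their $2$-dimensional versions were obtained in several steps. Kennison~\cite{Kennison} and Dubuc--Street~\cite{DubucStreet} introduced filteredness conditions for $2$-categories, and Descotte--Dubuc~\cite{DD} used them to define $2$-pro-objects. Descotte, Dubuc and Szyld~\cite{DDS} proved that the flat pseudo-functors are the $\sigma$-filtered marked colimits of representables. Di Liberti and Osmond~\cite{DLO} showed that the marking can be eliminated. Lack and Tendas~\cite{LackTendas} showed that, for strict enrichment in $\Cat$ and in many other bases, flat weights are just ordinary filtered colimits of representables.

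More recently, marked colimits and final functors have become available for $(\infty,2)$-categories, through work of Gagna, Harpaz and Lanari~\cite{GHLlax}, of Abell\'an and Stern~\cite{AS}, and of Abell\'an, Haugseng and Martini~\cite{AHM}. A second exactness condition has come to the fore at the same time. The localizations in the Giraud theorem of Abell\'an and Martini for $(\infty,2)$-topoi~\cite{AM} are required to preserve comma objects, rather than all finite limits.

\subsection*{Motivations}

In~\cite{GHL}, Gagna, Harpaz and Lanari show that the role of terminal objects is played in dimension two by \emph{bifinal} objects of marked $2$-categories. They single out filtered $2$-categories, together with their Ind and Pro constructions, as a theory that should be extended to $(\infty,2)$-categories. Filteredness is an approximate form of having a terminal object, so this is the natural next step.

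In view of the two exactness conditions above, there are two questions to answer. Which colimits commute with finite limits, and which commute with finite \emph{lax} limits? The first has the answer that \cite{DDS,DLO,LackTendas} lead one to expect, and we prove it in every dimension. The second is our main subject. Its answer is a strictly larger class, which contains for instance the passage from an additive category to its category of objects up to isogeny. We show that this whole class is obtained from filtered colimits by adding a single new shape. As far as we know, this structure theorem is new for ordinary $2$-categories as well.

\subsection*{Technical summary}

Let $\T$ be the $2$-category whose objects are the natural numbers and in which $\T(m,n)$, for $m\le n$, is the ordered set of multiples of $2^m$ in $[0,2^n)$. Composition is addition. We call a conical colimit over $\T$ a \emph{telescope}.

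Let $W$ be a weight on a small bicategory or $(\infty,2)$-category. The main result (Theorem~\ref{thm:main}) states that the following are equivalent:
\begin{itemize}
\item $W$-colimits commute with the terminal object and with $X\mapsto X^{[1]}$;
\item $W$-colimits commute with finite lax limits, that is, with the terminal object and with comma objects;
\item $W$ is a filtered colimit of telescopes of representables.
\end{itemize}
If $W$ is countably presented, one telescope is enough. In particular, the theorem describes all the points of a presheaf $(\infty,2)$-topos, if by a point we mean a cocontinuous functor to $\infty$-categories that preserves the terminal object and comma objects. Such points need not be left exact.

We also determine the other side of the commutation relation (Theorem~\ref{thm:dual}). A weighted limit commutes with filtered colimits and telescopes if and only if its weight is a retract of a finite lax weight. Moreover, \emph{every} weight is a filtered colimit of telescopes of finite lax weights. These statements are of the kind studied by Ad\'amek, Borceux, Lack and Rosick\'y~\cite{ABLR} and by Kelly and Schmitt~\cite{KellySchmitt} for general classes of limits. They hold for weights with values in $(\infty,d)$-categories for all $d\le\omega$, provided that cotensors with suspensions of finite objects are counted along with $X^{[1]}$. Enrichment is always cartesian, and we make no claim about limits defined through the Gray tensor product.

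The idea of the proof is the following. In a filtered diagram, a relation that holds in the colimit already holds after applying some transition map $u$. Comma objects only provide a $2$-cell $u\Rightarrow u'$ between \emph{two} transition maps, and an arrow $x\to y$ of the colimit is represented by an arrow $ux\to u'y$. To compose two such fractions one needs a further $2$-cell $uu'\Rightarrow u'u$. Iterating leads to the lexicographic order on words in $u$ and $u'$, which is the $2$-category $\T$. We show that a diagram of this shape can be built one object at a time without ever asking for two $1$-cells to become equivalent, and that any countable part of $W$ can be absorbed along the way.

Finally, we return to marked $(\infty,2)$-categories. If $c$ is bifinal, every marked $1$-cell with target $c$ is terminal in its hom-category. We call a marked $(\infty,2)$-category \emph{filtered} if its marked $1$-cells are directed and become terminal, as far as finite data can tell, after whiskering with a marked $1$-cell. We call it \emph{lax filtered} if this happens after whiskering with a $2$-cell between marked $1$-cells. Theorem~\ref{thm:marked} shows that, up to saturating the marking, these conditions characterize the two kinds of exactness.

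\subsection*{Structure of the article}

Section~\ref{sec:prelim} fixes the notation and introduces finite lax limits. In Section~\ref{sec:telescope} we compute the hom-objects of a telescope and deduce its exactness. Section~\ref{sec:building} contains the construction that decomposes a weight into telescopes. These ingredients are put together in Section~\ref{sec:main}, where we prove the main theorem, its counterpart for limits, and the description of flat weights. Section~\ref{sec:marked} treats marked $2$-categories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and notations}

\begin{parag}
Throughout, $(\U,\V)$ is one of the pairs of $\infty$-categories
\[
(\Set,\Cat),\qquad (\Cat_{(\infty,d-1)},\Cat_{(\infty,d)})\quad\text{for } 1\le d\le\omega .
\]
Here $\Cat$ is the $(2,1)$-category of small categories, $\omega-1=\omega$, and $(\infty,\omega)$-categories are those of~\cite{Loubaton}. In each case $\V$ consists of the small $\U$-enriched $\infty$-categories~\cite{GH}, and we call its objects simply \emph{categories}. A \emph{$\V$-category} is a bicategory in the first case and an $(\infty,d+1)$-category in the second. We speak of the \emph{$2$-dimensional case} when $\V$ is $\Cat$ or $\Cat_{(\infty,1)}$. All diagrams, factorizations, limits and colimits are homotopy coherent, so for $\V=\Cat$ limits are bilimits.

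An object of $\U$ is \emph{finite} if it is built by finite colimits from the point and the higher globes available in $\U$. In the $2$-dimensional case these are the finite sets, or the finite spaces. The \emph{suspension} $\Sigma A$ of $A\in\U$ is the category with two objects $0,1$ and with $\Sigma A(0,1)=A$. A functor $\Sigma A\to X$ is a pair of objects $x_0,x_1$ with a map $A\to X(x_0,x_1)$. We have $\Sigma{*}=[1]$, and we write $\pi\colon\Sigma A\to[1]$ for the projection.
\end{parag}

\begin{parag}\label{par:facts}
We use the following standard facts; see \cite{Rezk,GH,Hinich,AF,Loubaton} for background.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The $\infty$-categories $\U$ and $\V$ are presentable and cartesian closed, and their compact objects are closed under finite products. The finite objects are compact generators of $\U$. The point and the suspensions of finite objects are compact generators of $\V$. A fully faithful and essentially surjective functor is an equivalence. Every object of a colimit of categories comes from one of its terms.
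\item\label{V2} For functors $\varphi,\psi\colon\Sigma A\to X$ we have
\[
X^{\Sigma A}(\varphi,\psi)\simeq X(\varphi_0,\psi_0)\times_{X(\varphi_0,\psi_1)^A}X(\varphi_1,\psi_1).
\]
\item\label{V3} The \emph{cocomma} of a span $P\xleftarrow{f}R\xrightarrow{g}Q$ is the colimit
\[
P\amalg_{R\times\{0\}}(R\times[1])\amalg_{R\times\{1\}}Q .
\]
It lies over $[1]$ with fibers $P$ and $Q$, and its hom-object from $p$ to $q$ is $\int^{r}P(p,fr)\times Q(gr,q)$. This is $Q(gp,q)$ if $f=\id$, and $P(p,fq)$ if $g=\id$.
\item\label{V4} For a finite poset $I$ and $i\in I$, the fiber functor $X\mapsto X_i$ from $\V_{/I}$ to $\V$ preserves colimits. Its right adjoint substitutes a category for the object $i$ of $I$.
\end{enumerate}
The \emph{comma object} of a cospan $P\to X\leftarrow Q$ is $P\times_X X^{[1]}\times_X Q$. The \emph{inverter} of a $2$-cell $P\to X^{[1]}$ is its pullback along the diagonal $X\to X^{[1]}$.
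\end{parag}

\subsection{Weights}

\begin{parag}
We refer to \cite{Hinich,Heine} for weighted limits and colimits. A \emph{weight} on a small $\V$-category $\C$ is a $\V$-functor $W\colon\C^\op\to\V$. Weights form a $\V$-category $\Psh(\C)$, with hom-objects $\Nat(-,-)$ and Yoneda embedding $y$. Limits, colimits and products $W\times K$ with a category $K$ are computed pointwise. The weights $y(c)\times K$, with $K$ compact, are compact generators. A weight is \emph{countably presented} if it is $\aleph_1$-compact.

The $W$-colimit of a $\V$-functor $X$ defined on $\C$ is denoted by $W\otimes X$. It preserves weighted colimits in each variable, and $y(c)\otimes X\simeq X(c)$. Colimits weighted by the terminal weight $1$ are \emph{conical}. \emph{Filtered colimits} are conical colimits over filtered $\infty$-categories. If $X$ takes values in $\V$, then by \ref{V1} every object of $W\otimes X$ comes from some $W(c)\times X(c)$.

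Let $U$ be a weight on $\D$. We say that $W$-colimits \emph{commute} with $U$-limits if the functor $W\otimes-\colon\Fun(\C,\V)\to\V$ preserves $U$-limits. Equivalently, $\Nat(U,-)\colon\Psh(\D)\to\V$ preserves $W$-colimits.
\end{parag}

\begin{lemma}\label{lem:factor}
Let $K$ and $W$ be weights on $\C$. If $W$-colimits commute with $K$-limits, then every map $K\to W$ factors through a representable.
\end{lemma}

\begin{proof}
The diagram $c\mapsto\C(c,-)$ in $\Fun(\C,\V)$ has $K$-limit $\Nat(K,y(-))$, and its image under $W\otimes-$ is $W$. Hence composition gives an equivalence $W\otimes\Nat(K,y(-))\to\Nat(K,W)$. Every object of its source comes from a pair of maps $K\to y(c)\to W$.
\end{proof}

\begin{parag}\label{par:cells}
The \emph{cells} of $\Psh(\C)$ are the \emph{object cells} $\varnothing\to y(e)$ and the \emph{arrow cells} $y(e)\times\Sigma A\to y(e)\times\Sigma B$, where $A\to B$ is any map between finite objects. Their sources and targets are compact.

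A map of $\U$ with the right lifting property against all maps between finite objects is an equivalence, as one sees by lifting against the maps $S^{k-1}\otimes A\to A$ for $k\ge0$. Hence a map of weights with the right lifting property against all cells is an equivalence. By the small object argument, every map of weights is then a relative cell complex. As usual, such a complex is the filtered colimit of its finite subcomplexes and the $\aleph_1$-filtered colimit of its countable subcomplexes. A countable complex can be built in a sequence, attaching one cell at a time.
\end{parag}

\begin{lemma}\label{lem:cofinal}
Let $\kappa$ be $\aleph_0$ or $\aleph_1$, and let $\mathcal S$ be a class of $\kappa$-compact weights. Suppose that every map to $W$ from a cell complex with fewer than $\kappa$ cells factors through a member of $\mathcal S$. Then $W$ is a filtered colimit of members of $\mathcal S$.
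\end{lemma}

\begin{proof}
The $\kappa$-compact weights over $W$ form a filtered $\infty$-category with colimit $W$. By \ref{par:cells}, each of them maps over $W$ to a cell complex with fewer than $\kappa$ cells, and hence to a member of $\mathcal S$. A full subcategory of a filtered $\infty$-category that receives a map from every object is filtered and cofinal.
\end{proof}

\subsection{Finite lax limits}

\begin{define}
The \emph{finite lax weights} on $\C$ form the smallest class that contains $\varnothing$ and the representables, and is closed under cocommas and under $K\mapsto K\times\Sigma A$ for $A$ finite. A \emph{finite lax limit} is a limit weighted by a finite lax weight. A \emph{finite limit} is a limit weighted by a compact weight.

A weight $W$ is \emph{lax flat} if $W$-colimits commute with finite lax limits. It is \emph{flat} if they commute with finite limits.
\end{define}

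Finite lax weights are compact, and they are closed under finite coproducts, which are cocommas over $\varnothing$. By construction, $W$ is lax flat if and only if $W\otimes-$ preserves the terminal object, comma objects, and cotensors with $\Sigma A$ for $A$ finite.

\begin{parag}\label{par:twodim}
In the $2$-dimensional case the suspensions are redundant. Indeed, by \ref{V3}, a finite poset $I$ with a maximal element $i$ is the cocomma of $I\setminus\{i\}\leftarrow I_{<i}\to{*}$. Every finite object $A$ is the classifying space of a finite poset $I$, and then $\Sigma A$ is the cocomma of ${*}\leftarrow I\to{*}$. So $K\times\Sigma A$ is built from $K$ and $\varnothing$ by cocommas, and the finite lax limits are those generated by the terminal object and comma objects.

We note for later that, for a functor $X'\to X$, the pullback $X^{\Sigma A}\times_XX'$ along evaluation at $1$ is the comma object of $X\to X^I\leftarrow X'$. It is thus a finite lax limit.
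\end{parag}

\begin{prop}\label{prop:arrow}
If $W\otimes-$ preserves the terminal object and cotensors with $[1]$, then it preserves comma objects.
\end{prop}

\begin{proof}
We express comma objects through operations that $W\otimes-$ preserves. Given $P\xrightarrow{f}X\xleftarrow{g}Q$, put
\[
Y=(P\times[1])\amalg_{P\times\{1\}}X\amalg_{Q\times\{0\}}(Q\times[1]).
\]
Applying \ref{V3} twice, we see that $Y$ lies over $[2]$ with fibers $P$, $X$ and $Q$, and that the retraction $Y\to X$ induces equivalences $Y(p,q)\simeq X(fp,gq)$. By \ref{V2}, it therefore identifies the fiber of $Y^{[1]}\to[2]^{[1]}$ over the arrow $0\to2$ with the comma object of $f$ and $g$.

The functor $W\otimes-$ preserves the colimit defining $Y$ and the cotensor with $[1]$. It sends the constant diagram on a category $I$ to $(W\otimes1)\times I\simeq I$. It remains to see that, for a diagram $Z\colon\C\to\V$ over a constant finite poset $I$, the map $W\otimes Z_i\to(W\otimes Z)_i$ is an equivalence. This holds for every weight $W$. Indeed, both sides preserve colimits in $W$ by \ref{V4}, and for $W=y(c)\times K$ both are $Z(c)_i\times K$.
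\end{proof}

\section{The dyadic telescope}\label{sec:telescope}

In this section we define the telescope, compute it in $\V$, and show that it commutes with finite lax limits.

\begin{define}
The \emph{dyadic telescope} $\T$ is the $2$-category with set of objects $\N$ and with hom-categories the ordered sets
\[
\T(m,n)=\{a\in2^m\N : a<2^n\}\quad\text{for } m\le n,\qquad \T(m,n)=\varnothing\quad\text{for } m>n.
\]
Composition is addition. We regard $\T$ as a $\V$-category. The conical colimit of a diagram $X$ on $\T$ is its \emph{telescope} $\tel X$.
\end{define}

The $1$-cells of $\T$ are freely generated by the pairs $0,2^n\colon n\to n+1$. These are the maps $u$ and $u'$ of the introduction.

\begin{parag}
For $X\colon\T\to\V$, let $X_\infty$ be the colimit of the sequence $X(0)\to X(1)\to\cdots$ along the $1$-cells $0$. Thus $X_\infty=\Omega\otimes X$, where $\Omega=\colim_ny(n)$. Explicitly, $\Omega(m)$ is the ordered set $2^m\N$, and $a\in\T(l,m)$ acts by $b\mapsto a+b$. The map $\Omega\to1$ induces an essentially surjective functor
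\[
q\colon X_\infty\to\tel X .
\]
An object $x$ of $X(m)$ determines a functor $\Omega(m)\to X_\infty$, which we write $b\mapsto b\cdot x$. Its composite with $q$ is constant with value $qx$.
\end{parag}

The next result says that $q$ admits a calculus of fractions, in the spirit of \cite{GZ} and \cite[\S7.2]{Cisinski}.

\begin{prop}\label{prop:hom}
For $z\in X_\infty$ and $x\in X(m)$, the functor $q$ induces an equivalence
\[
\colim_{b\in2^m\N}X_\infty(z,b\cdot x)\xrightarrow{\ \simeq\ }(\tel X)(qz,qx).
\]
\end{prop}

\begin{proof}
We use the following fact (see \cite[\S4]{Haugseng} and \cite{AGH}). Suppose that each component of a natural transformation between functors of $(\infty,2)$-categories has a left adjoint, and that the mates of its naturality squares are invertible. Then the transformation has a left adjoint in the functor $(\infty,2)$-category, and this adjunction is computed componentwise.

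Regard $\U$ as a large category. For a weight $K$ on $\T$, let $\U^K$ be the diagram $m\mapsto\Fun(K(m),\U)$, so that $\Fun(K\otimes X,\U)\simeq\Nat(X,\U^K)$. The transformation $\U^1\to\U^\Omega$ has as components the diagonals $\U\to\Fun(2^m\N,\U)$. Their left adjoints are the colimit functors. The mate at $a\in\T(l,m)$ is invertible because the map $b\mapsto a+b$ from $2^m\N$ to $2^l\N$ is cofinal. So $\U^1\to\U^\Omega$ has a left adjoint.

Applying $\Nat(X,-)$, we obtain a left adjoint $q_!$ to the restriction functor $q^*\colon\Fun(\tel X,\U)\to\Fun(X_\infty,\U)$. By construction, its unit exhibits $(q_!H)(qx)$ as $\colim_bH(b\cdot x)$. Now take $H=X_\infty(z,-)$. By the Yoneda lemma, $q_!H$ is $(\tel X)(qz,-)$, and the unit is the action of $q$ on hom-objects.
\end{proof}

\begin{prop}\label{prop:exact}
Telescopes commute with finite lax limits. In particular, for $A$ finite, every functor $\Sigma A\to\tel X$ lifts to some $X(m)$.
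\end{prop}

\begin{proof}
By Proposition~\ref{prop:arrow}, it suffices to treat the terminal object and cotensors with $\Sigma A$. If $X$ is terminal, then so is $X_\infty$, and $q$ is an equivalence by Proposition~\ref{prop:hom}.

Consider now the comparison functor $\tel(X^{\Sigma A})\to(\tel X)^{\Sigma A}$. By \ref{V1} we have $(X^{\Sigma A})_\infty\simeq(X_\infty)^{\Sigma A}$. Let $\varphi,\psi\colon\Sigma A\to X(m)$. By Proposition~\ref{prop:hom} and \ref{V2}, the hom-object between their images in $\tel(X^{\Sigma A})$ is
\[
\colim_{b}\Bigl(X_\infty(\varphi_0,b\cdot\psi_0)\times_{X_\infty(\varphi_0,b\cdot\psi_1)^A}X_\infty(\varphi_1,b\cdot\psi_1)\Bigr).
\]
Filtered colimits in $\U$ commute with pullbacks and with $(-)^A$. So this is also their hom-object in $(\tel X)^{\Sigma A}$, and the comparison is fully faithful.

An object of $(\tel X)^{\Sigma A}$ is a map $A\to(\tel X)(qz,qx)$. As $A$ is compact, it factors through some $X_\infty(z,b\cdot x)$. This gives a lift $\Sigma A\to X_\infty$, so the comparison is essentially surjective. The lift factors through some $X(m)$ because $\Sigma A$ is compact.
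\end{proof}

\begin{example}\label{ex:isogeny}
Let $Z$ be an ordinary category with a natural endomorphism $f$ of its identity functor. Define $X\colon\T\to\V$ by sending every object to $Z$, every $1$-cell to the identity, and the $2$-cell $a\le b$ to $f^{b-a}$. By Proposition~\ref{prop:hom}, the telescope has the objects of $Z$ and the hom-sets $Z(z,x)[f^{-1}]$.

Take for $Z$ the finitely generated free abelian groups, and $f=2$. The inverter of $f$ on $Z$ is the trivial category, whereas its inverter on $\tel X$ is all of $\tel X$. Hence the terminal weight on $\T$ is lax flat but not flat.
\end{example}

\section{Building weights from telescopes}\label{sec:building}

In this section we fix a weight $W$ on $\C$. We let $\R$ be either the class of representables or the class of finite lax weights. We isolate two lifting conditions, and show that they force $W$ to be a filtered colimit of telescopes of diagrams in $\R$.

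\subsection{The lifting conditions}

\begin{parag}\label{par:MN}
Let $Y,Z\in\R$, let $A\to B$ be a map between finite objects, and put $S=Z\times\Sigma A$ and $S'=Z\times\Sigma B$. Both lie over $[1]$ through $\pi$. For a map $\sigma\colon S\to Y$ we define
\[
M_\sigma=Y\amalg_SS',\qquad N_\sigma=(Y\times[1])\amalg_SS',
\]
where the second pushout is taken along $(\sigma,\pi)\colon S\to Y\times[1]$. The projection $Y\times[1]\to Y$ induces a map $N_\sigma\to M_\sigma$.
\end{parag}

\begin{define}\label{def:F}
A weight $K$ is \emph{tame} if every map $K\to W$ factors through a member of $\R$. We consider the following conditions on $W$.
\begin{enumerate}[label=(F\arabic*),start=0]
\item\label{F0} The weights $\varnothing$ and $Y\amalg Y'$, for $Y,Y'\in\R$, are tame.
\item\label{F1} For all data as in \ref{par:MN} and every map $M_\sigma\to W$, the composite $N_\sigma\to M_\sigma\to W$ factors through a member of $\R$.
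\end{enumerate}
\end{define}

Retracts of tame weights are tame.

\begin{parag}\label{par:explicit}
Let us spell out \ref{F1} when $Y=y(c)$ and $Z=y(e)$ are representable. The map $\sigma$ consists of $1$-cells $a,b\colon e\to c$ and a family of $2$-cells $\gamma\colon A\to\C(e,c)(a,b)$. A map $M_\sigma\to W$ is an object $w\in W(c)$, together with an extension to $B$ of the induced map $A\to W(e)(a^*w,b^*w)$. A map $N_\sigma\to y(c')$ is a $2$-cell $\alpha\colon u\Rightarrow u'\colon c\to c'$, together with an extension to $B$ of the horizontal composite
\[
\alpha*\gamma\colon A\to\C(e,c')(ua,u'b).
\]
A map $M_\sigma\to y(c')$ is the same data with $\alpha$ an identity. Thus \ref{F1} says that an extension which exists in $W$ can be realized in $\C$, after whiskering with a $2$-cell that becomes an identity in $W$.
\end{parag}

\begin{lemma}\label{lem:key}
The map $N_\sigma\to M_\sigma$ factors through a finite lax weight. Consequently, if all finite lax weights are tame, then \ref{F0} and \ref{F1} hold.
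\end{lemma}

\begin{proof}
Let $R$ be the cocomma of $Y\leftarrow S\xrightarrow{\id}S$, and let $R'$ be the cocomma of $Y\leftarrow S\to S'$. There are evident maps $R'\leftarrow R\to Y$. Their cocomma $K$ is a finite lax weight. By \ref{V3}, collapsing the edge $[1]\times\{1\}$ of $[1]\times[1]$ gives $[2]$. Rearranging the pushouts that define $K$, we find
\[
K\simeq(Y\times[1])\amalg_{S\times[1]}(S\times[2])\amalg_{S\times\{1\}}S',
\]
where $[1]\to[2]$ is the edge $0\to2$. Projecting away the factors $[1]$ and $[2]$ gives a map $K\to M_\sigma$.

To lift $N_\sigma\to M_\sigma$ to $K$, we use the identity on $Y\times[1]$. It then suffices to extend $(\id,2\pi)\colon\Sigma A\to\Sigma A\times[2]$ to a functor
\[
\Sigma B\to D:=(\Sigma A\times[2])\amalg_{\Sigma A\times\{1\}}\Sigma B
\]
over $\Sigma B$.

Let $\Xi B=[1]\vee\Sigma B\vee[1]$ be the category with four objects obtained by gluing an arrow to each end of $\Sigma B$. Its hom-object from the first to the last object is $B$. This gives a functor $\Sigma B\to\Xi B$, natural in $B$, which is a section of the functor $\Xi B\to\Sigma B$ collapsing the two arrows. The collapse, together with the functor to $[2]$ with values $0,1,1,2$, defines a functor $\Xi A\to\Sigma A\times[2]$. Its composite with the section $\Sigma A\to\Xi A$ is $(\id,2\pi)$. Finally, $\Xi B$ is the pushout of $\Xi A$ and $\Sigma B$ along the middle copy of $\Sigma A$, so it maps to $D$ over $\Sigma B$. The composite $\Sigma B\to\Xi B\to D$ is the required extension.
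\end{proof}

\begin{lemma}\label{lem:attach}
Assume \ref{F1}. Let $P$ be a tame weight with a map to the constant weight $[1]$. Let $S\to S'$ be as in \ref{par:MN}, and let $S\to P$ be a map over $[1]$. Then $P'=P\amalg_SS'$ is again a tame weight over $[1]$.
\end{lemma}

\begin{proof}
Given $P'\to W$, factor its restriction to $P$ as $P\to Y\to W$ with $Y\in\R$. Let $\sigma$ be the composite $S\to P\to Y$. Push out $P\to P'$ along $P\to Y\times[1]\to Y$. Since $S\to P$ lies over $[1]$, this factors the given map as
\[
P'\to N_\sigma\to M_\sigma\to W ,
\]
and \ref{F1} applies.
\end{proof}

\subsection{Partial telescopes}

\begin{parag}
Let $\T_n$ be the full sub-$2$-category of $\T$ on the objects $0,\dots,n$. Let $K_n$ be the restriction to $\T_n$ of the weight $\T(-,n+1)$. The ordered set $K_n(m)$ consists of $\T(m,n)$ followed by $2^n+\T(m,n)$, and precomposition preserves these two halves. We thus have a map $K_n\to[1]$ whose two fibers are $y(n)$. The $2$-cell $0\le2^n$ of $\T(n,n+1)$ gives a map $y(n)\times[1]\to K_n$ over $[1]$.
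\end{parag}

\begin{lemma}\label{lem:latching}
A weight on $\T_n$ with compact values is compact. The weight $K_n$ is a retract of a weight obtained from $y(n)\amalg y(n)$ by attaching finitely many arrow cells along maps over $[1]$.
\end{lemma}

\begin{proof}
Let $i\colon\T_{n-1}\to\T_n$ be the inclusion. The left Kan extension $i_!$ extends a weight by $\varnothing$, and it preserves compact objects. Evaluation at each object shows that any weight $K$ on $\T_n$ is the pushout of
\[
i_!i^*K\longleftarrow i_!i^*y(n)\times K(n)\longrightarrow y(n)\times K(n).
\]
The first claim follows by induction on $n$. In particular, $K_n$ is compact.

Apply the small object argument in $\Psh(\T_n)_{/[1]}$ to the inclusion of the two fibers of $K_n$, using only the arrow cells, with their maps $\pi$ to $[1]$. We get a factorization $y(n)\amalg y(n)\to P\to K_n$. By \ref{V4}, attaching these cells does not change the fibers, so $P\to K_n$ is an equivalence on fibers. By the lifting property, it is an equivalence on the hom-objects from the fiber over $0$ to the fiber over $1$. The hom-objects in the other direction are empty. Hence $P\simeq K_n$, and the identity of the compact weight $K_n$ factors through a finite subcomplex of $P$.
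\end{proof}

\begin{parag}\label{par:stage}
From now on we assume \ref{F0} and \ref{F1}. An \emph{$n$-stage} consists of:
\begin{itemize}
\item a diagram $G\colon\T\to\Psh(\C)$ that is left Kan extended from $\T_n$, with $G(m)\in\R$ for $m\le n$;
\item a map $\tel G\to W$.
\end{itemize}
We include the \emph{empty stage} $G=\varnothing$, with $n=-1$.

For an $n$-stage with $n\ge0$, the functor $-\otimes G|_{\T_n}\colon\Psh(\T_n)\to\Psh(\C)$ preserves weighted colimits and compact objects. It sends $y(m)$ to $G(m)$, the weight $K_n$ to $G(n+1)$, and the terminal weight to $\tel G$. It sends weights over $[1]$ to weights over $\tel G\times[1]$, and hence over $[1]$. We deduce three facts.
\begin{enumerate}[label=(\alph*)]
\item\label{st:compact} The weight $\tel G$ is compact, by Lemma~\ref{lem:latching}.
\item\label{st:tame} The weight $G(n+1)$ is tame, by \ref{F0} and Lemmas~\ref{lem:attach} and~\ref{lem:latching}.
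\item\label{st:cyl} The weight $G(n+1)$ lies over $[1]$, and there is a map $G(n)\times[1]\to G(n+1)$ over $[1]$. Its composite with $G(n+1)\to\tel G$ is the projection to $G(n)$ followed by $G(n)\to\tel G$.
\end{enumerate}
Facts \ref{st:compact} and \ref{st:tame} also hold for the empty stage.
\end{parag}

\begin{parag}\label{par:prolong}
Let $G$ be an $n$-stage. Choose a factorization $G(n+1)\to Y\to W$, with $Y\in\R$, of the composite $G(n+1)\to\tel G\to W$. One exists by \ref{par:stage}\ref{st:tame}. Let $G'$ be the pushout of diagrams
\[
G\longleftarrow\T(n+1,-)\times G(n+1)\longrightarrow\T(n+1,-)\times Y .
\]
Then $G'$ is left Kan extended from $\T_{n+1}$, it agrees with $G$ on $\T_n$, and $G'(n+1)=Y$. Moreover,
\[
\tel G'\simeq\tel G\amalg_{G(n+1)}Y .
\]
This pushout maps to $W$, so $G'$ is an $(n+1)$-stage. A \emph{prolongation} of $G$ is a stage obtained by one or more such steps.

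An infinite sequence of prolongations has a colimit $G_\infty$. It is a diagram on $\T$ with values in $\R$, and $\tel G_\infty$ is the colimit of the telescopes of the stages. In particular, $\tel G_\infty$ is countably presented and maps to $W$.
\end{parag}

\begin{lemma}\label{lem:lift}
Let $G$ be a stage and $S\to S'$ a cell. Suppose given a map $S'\to W$ and a map $S\to\tel G$ over $W$. Then there are a prolongation $G'$ of $G$ and a map $S'\to\tel G'$ under $S$ and over $W$.
\end{lemma}

\begin{proof}
Say that $G$ is an $n$-stage. For an object cell $\varnothing\to y(e)$, choose a factorization $G(n+1)\to Y\to W$ with $Y\in\R$. By \ref{F0}, the map $Y\amalg y(e)\to W$ factors through some $Y'\in\R$. We prolong using $Y'$.

Let now $S=y(e)\times\Sigma A$ and $S'=y(e)\times\Sigma B$. We first reduce to the case where $S\to\tel G$ factors through $G(n)$. Prolong $G$ indefinitely, in any way, to $m$-stages $G_m$ with colimit $G_\infty$. Apply Proposition~\ref{prop:exact} to the diagram $G_\infty(-)(e)$. It shows that $S\to\tel G_\infty$ factors through $G_\infty(m)=G_m(m)$ for some $m>n$. We now have two maps $S\to\tel G_m$: the given one, and one that factors through $G_m(m)$. They become homotopic in $\tel G_\infty$. Since $S$ is compact, they are already homotopic in $\tel G_{m'}$ for some $m'\ge m$. There the second map factors through $G_{m'}(m')$, by means of the $1$-cell $0\colon m\to m'$. Replacing $G$ by $G_{m'}$, and discarding the later steps, we may assume that the given map is a composite
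\[
S\xrightarrow{\sigma}G(n)\to\tel G .
\]

Next, attach the cell to $G(n+1)$ along
\[
S\xrightarrow{(\sigma,\pi)}G(n)\times[1]\to G(n+1),
\]
and call the result $P$. The attaching map lies over $[1]$, so $P$ is tame by \ref{par:stage}\ref{st:tame} and Lemma~\ref{lem:attach}. By \ref{par:stage}\ref{st:cyl}, the composite of the attaching map with $G(n+1)\to\tel G$ is the given map $S\to\tel G$. Hence
\[
\tel G\amalg_{G(n+1)}P\simeq\tel G\amalg_SS' ,
\]
and the data of the lemma provide a map from this pushout to $W$. Factor its restriction to $P$ as $P\to Y\to W$ with $Y\in\R$, and prolong $G$ along $G(n+1)\to P\to Y$. The resulting stage satisfies
\[
\tel G'\simeq(\tel G\amalg_SS')\amalg_PY
\]
over $W$, which gives the required map.
\end{proof}

\begin{prop}\label{prop:build}
If $W$ satisfies \ref{F0} and \ref{F1}, then it is a filtered colimit of telescopes of diagrams in $\R$. If moreover $W$ is countably presented, then it is the telescope of a single diagram in $\R$.
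\end{prop}

\begin{proof}
Let $Q\to W$ be a map from a countable cell complex. Start from the empty stage and apply Lemma~\ref{lem:lift} to the cells of $Q$, one after the other. If there are finitely many cells, continue prolonging arbitrarily. In the colimit we obtain a factorization $Q\to\tel G_\infty\to W$. The first claim now follows from Lemma~\ref{lem:cofinal} with $\kappa=\aleph_1$.

Suppose that $W$ is countably presented. For each stage $G$, write $\tel G\to W$ as a relative cell complex. As $\tel G$ is compact, $W$ is $\aleph_1$-compact among weights under $\tel G$. So there is a countable relative subcomplex $Q_G\to W$ which has a section under $\tel G$.

We construct a sequence of prolongations $G_0\to G_1\to\cdots$, starting from the empty stage. We use a schedule in which every index $i$ comes up infinitely often, and only after $G_i$ has been constructed. Whenever $i$ comes up, we prolong so as to lift the next cell of $Q_{G_i}$, by Lemma~\ref{lem:lift}. If no cell is left, we prolong arbitrarily.

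Put $L=\tel G_\infty$. For every $i$ we get a map $Q_{G_i}\to L$ under $\tel G_i$ and over $W$, and hence a section of $L\to W$ under $\tel G_i$. In any lifting problem of a cell against $L\to W$, the map from the source of the cell factors through some $\tel G_i$. The corresponding section then solves the problem. By \ref{par:cells}, the map $L\to W$ is an equivalence.
\end{proof}

\section{Lax flat weights and telescopes}\label{sec:main}

We can now prove the main theorem. In this section and the next, \ref{F0}, \ref{F1} and tameness refer to the class $\R$ of representables, unless stated otherwise.

\begin{thm}\label{thm:main}
Let $W$ be a weight on a small $\V$-category $\C$. The following statements are equivalent:
\begin{enumerate}
\item\label{m1} the functor $W\otimes-$ preserves the terminal object and cotensors with $\Sigma A$ for all finite $A$;
\item\label{m2} the weight $W$ is lax flat;
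\item\label{m3} every map from a finite lax weight to $W$ factors through a representable;
\item\label{m4} the weight $W$ satisfies \ref{F0} and \ref{F1};
\item\label{m5} the weight $W$ is a filtered colimit of weights of the form $\tel(y\circ t)$, with $t\colon\T\to\C$.
\end{enumerate}
In the $2$-dimensional case, it suffices in \eqref{m1} to consider the terminal object and cotensors with $[1]$. If $W$ is lax flat and countably presented, then $W\simeq\tel(y\circ t)$ for a single $t$.
\end{thm}

\begin{proof}
The implication $\eqref{m1}\Rightarrow\eqref{m2}$ is Proposition~\ref{prop:arrow}. Together with \ref{par:twodim}, that proposition also gives the statement about the $2$-dimensional case. The implications $\eqref{m2}\Rightarrow\eqref{m3}\Rightarrow\eqref{m4}$ are Lemmas~\ref{lem:factor} and~\ref{lem:key}. The implication $\eqref{m4}\Rightarrow\eqref{m5}$ and the last statement are Proposition~\ref{prop:build}.

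Finally, we have $\tel(y\circ t)\otimes X\simeq\tel(X\circ t)$. So the weights $\tel(y\circ t)$ satisfy \eqref{m1}, by Proposition~\ref{prop:exact}. Condition \eqref{m1} is stable under filtered colimits by \ref{V1}. Hence $\eqref{m5}\Rightarrow\eqref{m1}$.
\end{proof}

The other choice of $\R$ decomposes arbitrary weights, and determines the limits with which lax flat colimits commute.

\begin{thm}\label{thm:dual}
Every weight $U$ is a filtered colimit of telescopes of finite lax weights. Moreover, the following statements are equivalent:
\begin{enumerate}
\item\label{d1} $U$-limits commute with all colimits weighted by lax flat weights;
\item\label{d2} $U$-limits commute with filtered colimits and with telescopes;
\item\label{d3} $U$ is a retract of a finite lax weight.
\end{enumerate}
\end{thm}

\begin{proof}
Take for $\R$ the class of finite lax weights. These are then trivially tame, so $U$ satisfies \ref{F0} and \ref{F1} by Lemma~\ref{lem:key}. Proposition~\ref{prop:build} gives $U\simeq\colim_i\tel G_i$, a filtered colimit in which all the weights $G_i(m)$ are finite lax.

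The implication $\eqref{d3}\Rightarrow\eqref{d1}$ holds because a retract of an equivalence is an equivalence. The implication $\eqref{d1}\Rightarrow\eqref{d2}$ holds because filtered colimits and telescopes commute with finite lax limits. If \eqref{d2} holds, then
\[
\Nat(U,U)\simeq\colim_i\tel\Nat(U,G_i(-)).
\]
So the identity of $U$ factors through some $G_i(m)$.
\end{proof}

\begin{cor}
A $\V$-category has all colimits weighted by lax flat weights if and only if it has filtered colimits and telescopes. It is cocomplete if and only if it also has finite lax colimits. The same statements hold for the preservation of these colimits by a $\V$-functor between $\V$-categories that have them.
\end{cor}

\begin{proof}
Suppose that $W$ is a conical colimit of weights $W_i$ and that the colimits $W_i\otimes X$ exist. Then $W\otimes X$ is the corresponding conical colimit of the $W_i\otimes X$, and either side exists if the other does. Now apply Theorems~\ref{thm:main} and~\ref{thm:dual}.
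\end{proof}

\begin{cor}
Suppose that $\C$ has finite lax colimits. Then $W\colon\C^\op\to\V$ preserves finite lax limits if and only if it is a filtered colimit of telescopes of representables.
\end{cor}

\begin{proof}
Let $K$ be a finite lax weight and put $c=K\otimes\id_\C$. If $W$ preserves finite lax limits, then restriction along $K\to y(c)$ is an equivalence $W(c)\simeq\Nat(K,W)$. So condition \eqref{m3} of Theorem~\ref{thm:main} holds. Conversely, $W$ is the composite of the limit-preserving functor $c\mapsto\C(c,-)$ with $W\otimes-$. Hence it preserves finite lax limits if it is lax flat.
\end{proof}

We turn to flat weights. The failure seen in Example~\ref{ex:isogeny} is the only obstruction to flatness. The equivalence of \eqref{f1} and \eqref{f4} below extends results of \cite{DDS,DLO,LackTendas} to all dimensions.

\begin{thm}\label{thm:flat}
For a weight $W$ on $\C$, the following statements are equivalent:
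\begin{enumerate}
\item\label{f1} the weight $W$ is flat;
\item\label{f2} the weight $W$ is lax flat and $W\otimes-$ preserves inverters;
\item\label{f3} condition \ref{F0} holds, and all the weights $M_\sigma$ of \ref{par:MN} are tame;
\item\label{f4} the weight $W$ is a filtered colimit of representables.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $\eqref{f1}\Rightarrow\eqref{f2}$ is clear. The implication $\eqref{f4}\Rightarrow\eqref{f1}$ holds because, by \ref{V1}, the functor $\Nat(U,-)$ preserves filtered colimits when $U$ is compact.

Assume \eqref{f2}. Then \ref{F0} and \ref{F1} hold. Given $M_\sigma\to W$, factor its restriction to $N_\sigma$ through a representable $Y'$. The given map then factors through
\[
Y'\amalg_{N_\sigma}M_\sigma\simeq Y'\amalg_{Y\times[1]}Y .
\]
Limits weighted by this pushout are inverters, so it is tame by Lemma~\ref{lem:factor}. This proves \eqref{f3}.

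Assume \eqref{f3}. Let $P'$ be obtained from a tame weight $P$ by attaching one cell. Given $P'\to W$, factor its restriction to $P$ through a representable $Y$. The given map then factors through $Y\amalg_PP'$. This weight has the form $Y\amalg y(e)$ or $M_\sigma$, so $P'$ is tame. By induction all finite cell complexes are tame, and Lemma~\ref{lem:cofinal} with $\kappa=\aleph_0$ gives \eqref{f4}.
\end{proof}

\begin{rem}
Define $\Ind(\C)\subseteq\Psh(\C)$ to consist of the flat weights, and put $\Pro(\C)=\Ind(\C^\op)^\op$. By Theorem~\ref{thm:flat}, in every dimension the objects of $\Ind(\C)$ are presented by ordinary filtered diagrams in $\C$. Its hom-objects are therefore given by the familiar formula $\lim_i\colim_j\C(c_i,c'_j)$.
\end{rem}

\section{Filtered marked \texorpdfstring{$2$}{2}-categories}\label{sec:marked}

In this last section we work in the $2$-dimensional case. A \emph{$2$-category} means a small $\V$-category, that is, a bicategory or an $(\infty,2)$-category.

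\begin{parag}\label{par:marked}
A \emph{marking} $E$ of a $2$-category $\J$ is a class of $1$-cells that contains the equivalences and is closed under composition and invertible $2$-cells. We write $\J_E$ for the sub-$2$-category with all objects, the marked $1$-cells, and all $2$-cells between them. As in~\cite{GHL}, an \emph{$E$-lax cocone} $\lambda$ under a diagram $X$ has a $2$-cell $\lambda_k\circ X(f)\Rightarrow\lambda_j$ for each $f\colon j\to k$, invertible when $f$ is marked. A marked functor is \emph{final} if restriction along it induces equivalences on the categories of such cocones.

We use the following results; see \cite{GHLlax}, \cite{AS} and \cite[\S5]{AHM}, and \cite{AS2cat} for ordinary $2$-categories. The cofinality theorems there are stated with the $2$-cells reversed, and so involve initial objects.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} There is a weight $W_E$ on $\J$ such that $W_E\otimes X$ is the $E$-lax colimit of $X$. If all $1$-cells are marked, it is the terminal weight. The category $W_E(j)$ is the $E$-lax colimit of $\J(j,-)$. Its objects are the classes $[f]=f^*[1_k]$ of $1$-cells $f\colon j\to k$, and $[1_j]$ is a terminal object.
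\item\label{M2} A marked functor $v\colon(\I,E')\to(\J,E)$ is final provided that the following holds for every $j$. There is a marked $1$-cell of the form $j\to v(i)$, and every such $1$-cell is terminal in the $E'$-lax colimit of $\J(j,v(-))$.
\end{enumerate}
The \emph{saturation} $\bar E$ of $E$ is the class of $1$-cells $f$ such that $[f]$ is terminal. These are the $1$-cells at which the structural arrow $[f]\to[1_j]$ is invertible. So $\bar E$ is a marking containing $E$, every $E$-lax cocone is $\bar E$-lax, and $W_{\bar E}\simeq W_E$.
\end{parag}

\begin{define}\label{def:laxfiltered}
A marked $2$-category $(\J,E)$ is \emph{lax filtered} if the following conditions hold.
\begin{enumerate}[label=(L\arabic*),start=0]
\item\label{L0} The $2$-category $\J$ is non-empty, and any two objects admit marked $1$-cells to a common object.
\item\label{L1} Let $a,b\colon e\to j$ be $1$-cells with $b$ marked, and let $\gamma\colon A\to\J(e,j)(a,b)$ be a map with $A$ finite. Then there is a $2$-cell $\alpha\colon u\Rightarrow u'$ between marked $1$-cells $j\to k$ such that $\alpha*\gamma\colon A\to\J(e,k)(ua,u'b)$ factors through the point.
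\end{enumerate}
It is \emph{filtered} if moreover $\alpha$ can always be taken to be an identity.
\end{define}

For ordinary $2$-categories, \ref{L1} says that, after whiskering, a $2$-cell from $a$ to $b$ exists and any two become equal. With $\alpha$ an identity, this is a reformulation of the $\sigma$-filteredness of~\cite{DDS}.

\begin{example}
Suppose that $(\J,E)$ has an $E$-bifinal object $c$ in the sense of~\cite{GHL}. Then every object has a marked $1$-cell to $c$, and all these $1$-cells are terminal in their hom-categories. So $(\J,E)$ is filtered.

Consider instead the $2$-category of non-empty finite linear orders and injective monotone maps, ordered pointwise, with all $1$-cells marked. It is lax filtered: take for $u$ and $u'$ the two inclusions of $j$ into the ordinal sum of two copies of $j$. It is not filtered, since no injective monotone map $u$ satisfies $u(1)\le u(0)$.
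\end{example}

For ordinary filtered $2$-categories, the finality statement in the next proposition is due to Di Liberti and Osmond~\cite{DLO}.

\begin{prop}\label{prop:marked}
If $(\J,E)$ is lax filtered, then the terminal weight on $\J_E$ is lax flat. If $(\J,E)$ is filtered, this weight is flat. In both cases the inclusion $\J_E\to(\J,E)$ is final, where all $1$-cells of $\J_E$ are marked.
\end{prop}

\begin{proof}
For the terminal weight on $\J_E$, condition \ref{F0} is \ref{L0}. A map out of $A$ that factors through the point extends along any map $A\to B$. So, by \ref{par:explicit}, condition \ref{L1} gives \ref{F1}. In the filtered case it shows that each $M_\sigma$ is tame. The first two claims now follow from Theorems~\ref{thm:main} and~\ref{thm:flat}.

For finality we verify \ref{M2}. Fix an object $e$; its identity is a marked $1$-cell into $\J_E$. Let $H$ and $H'$ be the conical colimits over $\J_E$ of $\J(e,-)$ and $\J_E(e,-)$. We must show that $H(z,[b])$ is terminal, for every object $z$ of $H$ and every marked $1$-cell $b$ with source $e$. It suffices to show that every map $\gamma\colon A\to H(z,[b])$, with $A$ finite, factors through the point.

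The pair $(\gamma,b)$ is an object of $H^{\Sigma A}\times_HH'$. This is a finite lax limit by \ref{par:twodim}, so it commutes with the colimit over $\J_E$. Hence, up to equivalences of its endpoints, $\gamma$ is the image of a map $\gamma'\colon A\to\J(e,j)(a,b')$ with $b'$ marked. Choose $\alpha$ for $\gamma'$ as in \ref{L1}. It is a $2$-cell of $\J_E$, so the colimit cocone sends it to an identity. Thus $\gamma$ is also the image of $\alpha*\gamma'$, which factors through the point.
\end{proof}

\begin{thm}\label{thm:marked}
Let $(\J,E)$ be a marked $2$-category. Then $E$-lax colimits over $\J$ commute in $\V$ with finite lax limits if and only if $(\J,\bar E)$ is lax filtered. They commute with finite limits if and only if $(\J,\bar E)$ is filtered.
\end{thm}

\begin{proof}
The conditions are sufficient, by Proposition~\ref{prop:marked} applied to $(\J,\bar E)$.

Conversely, suppose that $W_E$ is lax flat. By \ref{M1}, a map to $W_E$ that factors through a representable factors through one of the maps $[1_k]\colon y(k)\to W_E$. Also, a $1$-cell $u\colon j\to k$ with $u^*[1_k]\simeq[1_j]$ lies in $\bar E$. Hence \ref{F0} gives \ref{L0}.

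Let $\gamma\colon A\to\J(e,j)(a,b)$ be given with $b\in\bar E$. Let $\sigma\colon y(e)\times\Sigma A\to y(j)$ be the corresponding map, and take $B={*}$. Since $[b]$ is terminal, the map $[1_j]\colon y(j)\to W_E$ extends to $M_\sigma$. By \ref{F1}, its restriction to $N_\sigma$ factors through some $[1_k]$. By \ref{par:explicit}, we obtain a $2$-cell $\alpha\colon u\Rightarrow u'$ with $u,u'\in\bar E$, and a factorization of $\alpha*\gamma$ through the point. This is \ref{L1}.

If $W_E$ is flat, then by Theorem~\ref{thm:flat} the map from $M_\sigma$ itself factors through some $[1_k]$. So $\alpha$ can be taken to be an identity.
\end{proof}

Call a $2$-category \emph{countable} if it has countably many objects up to equivalence and $\aleph_1$-compact hom-categories. The last result shows that $\T$ is to lax filtered $2$-categories what the ordinal $\omega$ is to filtered categories.

\begin{cor}
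Every filtered marked $2$-category receives a final functor from a directed poset. Every countable lax filtered marked $2$-category receives a final functor from $\T$. In both cases all $1$-cells of the source are marked.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:marked}, it suffices to find a final functor $t$ with target $\J_E$. Such a functor is final if the conical colimit of $y\circ t$ is the terminal weight.

In the filtered case, the terminal weight is a filtered colimit of representables by Theorem~\ref{thm:flat}. Every filtered $\infty$-category receives a cofinal functor from a directed poset \cite[\S5.3.1]{HTT}. In the countable lax filtered case, the bar resolution shows that the terminal weight is countably presented. By Theorem~\ref{thm:main}, it has the form $\tel(y\circ t)$.
\end{proof}

\end{document}
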